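\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist[enumerate]{label=\rm(\arabic*),leftmargin=*}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\kb}{\bar k}
\newcommand{\Autz}{\operatorname{Aut}^{\circ}}
\DeclareMathOperator{\Bir}{Bir}
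\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Connected algebraic groups acting on threefolds]
{Connected algebraic groups acting on threefolds over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of the connected algebraic subgroups of
$\Bir(\P^3)$ from algebraically closed fields to all fields of characteristic
zero, and from $\P^3$ to all unirational threefolds. We list the maximal
subgroups of dimension at least three, characterise the other maximal
subgroups, which are anisotropic tori, and determine the groups that lie in no
maximal one. In $\Bir(\P^3)$ such groups exist over number fields and $p$-adic
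fields, but not over $\R$. Over $\R$ we find maximal subgroups whose
complexification is not maximal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Throughout, $k$ is an arbitrary field of characteristic zero, with algebraic
closure $\kb$. Varieties, groups, maps and (uni)rationality are understood over
$k$. The word \emph{maximal}, applied to a subgroup of $\Bir(X)$, means maximal
among connected algebraic subgroups.

The maximal subgroups of $\Bir(\P^3_\C)$ were classified by Umemura \cite{Ume}.
Blanc, Fanelli and Terpereau gave a geometric treatment for $k=\kb$. By
\cite[Theorem~E and Corollary~G]{BFT}, every connected algebraic subgroup of
$\Bir(\P^3)$ then lies in a maximal one, which acts on a member of an explicit
list of Mori fibre spaces or on an unspecified Fano threefold. For non-closed
fields, Terpereau and Zimmermann \cite{TZ} computed forms of these spaces,
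mainly over $\R$. This method finds groups that remain maximal over $\kb$. They
asked whether $\Bir(\P^3_\R)$ has others.

Our goal is to remove the hypothesis $k=\kb$, and with it the unspecified Fano
case. We work with any unirational threefold $X$, because this separates the
classification of actions from questions of rationality. The method is to
attach to a group $G\subseteq\Bir(X)$ a fibration that is canonical, hence
defined over $k$. If $G$ is not reductive, we use the quotient by the centre of
its unipotent radical. If $G$ is reductive, we use the stabiliser of the generic
point.

\subsection{Statement of the main results}\label{ss:results}
We first fix some notation. On the Hirzebruch surface $\F_a$, let $s$ be a
section with $s^2=-a$ and let $f$ be a fibre. For a quadratic field extension
$L/k$, put $Q_L=R_{L/k}\P^1$ and $T_L=R_{L/k}\G_m/\G_m$. The letter $q$ denotes a
non-degenerate ternary quadratic form, and $C$ is its conic. A torus is
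\emph{anisotropic} if it does not contain $\G_m$.

Let $S$ be a unirational surface and $H\subseteq\Bir(S)$ a connected algebraic
subgroup. We call the pair $(S,H)$ \emph{exceptional} if $S$ is not rational, or
if the pair is birational to $(S_6,\Autz(S_6))$, where $S_6$ is a rational del
Pezzo surface of degree $6$ and Picard rank $1$. The group $H$ is then an
anisotropic torus (Lemma~\ref{lem:surfaces}).

Consider the following threefolds $Y$ and groups $G_Y\subseteq\Bir(Y)$. In
Families (a)--(e) the group is $G_Y=\Autz(Y)$.
\begin{enumerate}[label=\rm(\alph*)]
\item A \emph{flag threefold}, that is, a projective homogeneous threefold of a
semisimple group, having a $k$-point. These are $\P^3$, $\P^1\times\P^2$,
$R_{E/k}\P^1$ with $E$ an \'etale cubic algebra, the isotropic smooth quadrics,
and the varieties of isotropic lines of non-degenerate isotropic ternary
hermitian forms over \'etale quadratic algebras.

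\item One of the following Mori fibre spaces of \cite{BFT}, in its split form:
\begin{itemize}[leftmargin=*]
\item $\FF_a^{b,c}=\P(\O\oplus\O(bs+(ab-c)f))\to\F_a$, where $a,b\ge0$, $a\ne1$,
and either $(a,b,c)=(0,1,-1)$; or $a=0$, $c\neq1$, $b\ge\max(2,|c|)$; or
$-a<c<a(b-1)$; or $b=c=0$;
\item the Umemura bundle $\UU_a^{b,c}\to\F_a$ (see \S\ref{ss:nonred}), where
$c=a(b-i)+2$, and either $a=1$ and $3\le i\le b$, or $a\ge2$ and $2\le i\le b$;
\item the projective completion $\RR_{m,0}\to\P^1$ of the vector bundle
$\O(m)^{\oplus2}$, where $m\ge2$.
\end{itemize}

\item $\P(\O\oplus\O(b))\to\P^2$ with $b\ge2$, or $\P(\O\oplus\O(b,b))\to Q_L$ with
$b\ge1$.

\item $\HH_{L,b}=\HH_{L,1}/T_L[b]\to Q_L$ with $b\ge2$. Here $\HH_{L,1}$ is the
blow-up of $\P^3=\P_k(L^2)$ along the two conjugate lines fixed by $T_L$.

\item The quadric fibration $q(x_0,x_1,x_2)=g(u_0,u_1)x_3^2$ over $\P^1$, where
$g$ is a square-free binary form of even degree at least $4$. Here $G_Y=\SO(q)$.

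\item $\SO(q)/F$, with $G_Y=\SO(q)$. Here $F$ is a finite subgroup scheme that is
not geometrically cyclic, so that $C\to C/F$ has three geometric branch points.
Their orders $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ form the \emph{type} of
$F$. In types $(2,2,2)$, $(2,2,3)$ and $(2,3,3)$ we require branch points of the
same order to be Galois conjugate.

\item $\Spin(q)/T[n]$, where $T\subset\Spin(q)$ is an anisotropic maximal torus
and $n\ge3$ is odd. The group $G_Y$ is the image of $\Spin(q)\times T$, acting on
the left and on the right.

\item $\P^1\times S$, with $G_Y=\PGL_2\times H$, where $(S,H)$ is exceptional and
$H$ is maximal in $\Bir(S)$.

\item A three-dimensional torus that is not rational, with $G_Y=Y$.
\end{enumerate}

We say that a connected algebraic subgroup $G\subseteq\Bir(X)$ is of
\emph{unbounded type} if its unipotent radical $U$ has dimension at least $2$,
the general $U$-orbits are curves, and the surface $X/U$ forms an exceptional
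pair with the image of $G$ in $\Bir(X/U)$.

\begin{theoremA}[see \S\ref{ss:proofA} for the proof]\label{thA}
Let $X$ be a unirational threefold and $G\subseteq\Bir(X)$ a connected algebraic
subgroup. Then one of the following holds:
\begin{enumerate}
\item a birational map $X\dashrightarrow Y$ conjugates $G$ into $G_Y$, for some
$Y$ in Families {\rm(a)--(i)};
\item $G$ is an anisotropic torus of dimension at most $2$;
\item $G$ is of unbounded type.
\end{enumerate}
\end{theoremA}

The action of a torus $T$ on $X$ is birationally determined by the quotient
$B=X/T$ and by the class $\alpha\in H^1(k(B),T)$ of the generic fibre.

\begin{theoremA}[see \S\ref{ss:proofBC} for the proof]\label{thB}
Let $X$ be a unirational threefold.
\begin{enumerate}
\item The maximal subgroups of $\Bir(X)$ of dimension at least $3$ are exactly the
conjugates of the groups $G_Y$, for $Y$ in Families {\rm(a)--(i)} birational to
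$X$. All other maximal subgroups are anisotropic tori.
\item An anisotropic torus $T\subseteq\Bir(X)$ of dimension $1$ or $2$ fails to be
maximal if and only if it is conjugate to a maximal torus of some $G_Y$, or
$\alpha$ extends to a $T$-torsor over some model of $B$ on which a non-trivial
torus acts faithfully.
\end{enumerate}
\end{theoremA}

If $\dim T=2$, then $B=\P^1$, and the last condition says that $\alpha$ is
ramified in at most two geometric points.

\begin{theoremA}[see \S\ref{ss:proofBC} for the proof]\label{thC}
Let $X$ be a unirational threefold. A connected algebraic subgroup of $\Bir(X)$
lies in no maximal one if and only if it is of unbounded type. Such subgroups
exist if and only if $X$ is birational to $\P^1\times S$ for some exceptional
pair $(S,H)$.
\end{theoremA}

For the Cremona group these results give the following.

\begin{corollaryA}[see \S\ref{ss:rational} for the proof]\label{corD}\leavevmode
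\begin{enumerate}
\item All members of Families {\rm(a)--(d), (f), (g)}, and all the products
$\P^1\times S_6$, are rational. Together with the other rational members of
{\rm(e)} and {\rm(h)}, they give exactly the maximal subgroups of $\Bir(\P^3_k)$
of dimension at least $3$.
\item If $k$ has a quadratic and a cubic field extension, then some connected
algebraic subgroup of $\Bir(\P^3_k)$ lies in no maximal one. This applies to all
finitely generated fields and all $p$-adic fields.
\item Every connected algebraic subgroup of $\Bir(\P^3_\R)$ lies in a maximal one.
The group $\SO_3$ acting on $\SO_3/\mathfrak A_4$ or on $\SO_3/\mathfrak S_3$, and
the group $\mathrm U_2/\mu_n$ acting on the lens space $\mathrm{SU}_2/\mu_n$ with
$n\ge3$ odd, are maximal in $\Bir(\P^3_\R)$. Their complexifications are not
maximal.
\end{enumerate}
\end{corollaryA}

In (3), $\mu_n$ is the cyclic subgroup of order $n$ of the circle group. Our last
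result shows that Case (2) of Theorem~\ref{thA} cannot be dropped, even for
$X=\P^3$.

\begin{theoremA}[see \S\ref{ss:proofE} for the proof]\label{thE}
If $k$ is a $p$-adic field, then $\Bir(\P^3_k)$ has uncountably many conjugacy
classes of maximal subgroups of dimension $1$.
\end{theoremA}

We do not decide here which members of Family (e), which products $\P^1\times S$
with $S$ irrational, and which torsors under tori of dimension at most $2$ are
rational. We also do not remove repetitions from the list.

\subsection{Comparison with earlier classifications}
For $k=\kb$ only Families (a)--(f) occur, and one recovers Umemura's list. His
theorem is not used below, but the idea of studying normal vector subgroups and
homogeneous spaces comes from his work. From \cite{BFT} we use the maximality of
(a)--(e) over $\kb$, and two explicit birational maps. The Umemura bundles were
studied in \cite{BFT2}.

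Over $\R$, Families (a)--(e) appear in \cite{TZ}. So do the members of (f) that
are compactified by forms of the Schwarzenberger bundles, of the quintic del
Pezzo threefold, or of the Mukai--Umemura threefold. The groups in (g), (h) and
(i), and those in (f) of types $(2,2,2)$, $(2,2,3)$ and $(2,3,3)$, are not maximal
over $\kb$. Corollary~\ref{corD}(3) answers the question raised in
\cite[\S1.3]{TZ}. Indeed, $\SO_3/\mathfrak A_4$ is the open orbit of a real Mori
fibre space, namely a smooth Fano threefold of Picard rank $1$
(see \S\ref{ss:rational}).

Over $\kb$, groups lying in no maximal one were found by Fong for irrational
ruled surfaces \cite{Fong}, by Fanelli, Floris and Zimmermann for $\P^n$ with
$n\ge5$ \cite{FFZ}, and by Koll\'ar for $\P^4$ \cite{Kol}. Our groups of unbounded
type come from the same construction: one twists a line bundle by an invariant
divisor.

\subsection{Content of the sections}
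Section~\ref{sec:prelim} collects facts about surfaces and torsors.
Sections~\ref{sec:nonred} and~\ref{sec:red} treat non-reductive and reductive
groups respectively, and prove Theorem~\ref{thA}. Maximality and rationality are
the subject of Section~\ref{sec:max}. The tori of Theorem~\ref{thE} are
constructed in Section~\ref{sec:tori}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Varieties are geometrically integral, and $X$ is a unirational threefold. In
particular $X(k)$ is dense, and every curve dominated by $X$ is rational. An
algebraic subgroup of $\Bir(X)$ is an algebraic $k$-group with a faithful
rational action on $X$. We write $X/N$ for a model of $k(X)^N$, and $R_u$ for the
unipotent radical. A group is \emph{covered} if it satisfies
Theorem~\ref{thA}(1).

\subsection{Algebraic groups}\label{ss:groups}
Connected algebraic subgroups of $\Bir(X)$ are linear
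\cite[Proposition~B]{BFT}. They act regularly on smooth projective models, by
Weil's theorem, equivariant completion \cite{Bri} and resolution. We freely use
the following standard facts.
\begin{itemize}[leftmargin=*]
\item An action of a connected group descends along a proper morphism $\pi$ with
$\pi_*\O=\O$ (Blanchard).
\item Levi subgroups exist over $k$, and every reductive subgroup is conjugate
over $k$ into a given one (Mostow).
\item A connected split solvable subgroup is conjugate over $k$ into any given
parabolic subgroup \cite[15.2 and 20.5]{Bor}.
\item Tori of dimension at most $2$ are rational (Voskresenski\u\i).
\end{itemize}
We also use the theorem of Borel and Tits \cite[\S3]{BT}. For a unipotent subgroup
$U$ of a connected linear group, it provides a parabolic subgroup $P(U)$ that
contains the normaliser of $U$ and satisfies $U\subseteq R_u(P(U))$. The formation
of $P(U)$ commutes with automorphisms and field extensions. (For a non-reductive
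group, apply the theorem to its reductive quotient.)

\subsection{Surfaces}
A rational del Pezzo surface of degree $6$ is a toric surface for the torus
$\Autz$. Its Picard rank is $1$ exactly when the Galois group permutes the six
boundary curves transitively. In that case the Galois group acts on the
character lattice with a rotation of order $3$ in its image, so the torus is
anisotropic and has no subtorus of dimension $1$.

The symmetry group of the hexagon is $\Z/2\times\mathfrak S_3$, and a subgroup is
transitive on the sides if and only if both of its projections are transitive.
Hence \emph{a surface $S_6$ exists if and only if $k$ has a quadratic and a cubic
field extension.}

\begin{lemma}\label{lem:surfaces}
Let $S$ be a unirational surface and $H\subseteq\Bir(S)$ a connected algebraic
subgroup. If $(S,H)$ is not exceptional, then $H$ acts regularly on a model $\P^2$,
$Q_L$ or $\F_a$ with $a\neq1$. If $(S,H)$ is exceptional, then every connected
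algebraic subgroup of $\Bir(S)$ containing $H$ is an anisotropic torus, of
dimension at most $1$ if $S$ is not rational.
\end{lemma}

\begin{proof}
If $S$ is rational, then by \cite[Proposition~1.3]{TZ} the group $H$ acts on $\P^2$,
$Q_L$, $\F_a$ with $a\ne1$, or $S_6$, and the groups $\Autz$ of these surfaces are
maximal. On $S_6$, the group $H$ is trivial or equal to $\Autz(S_6)$. The lemma
follows in this case.

Suppose that $S$ is not rational, and let $H'\subseteq\Bir(S)$ be connected
algebraic. It contains neither $\G_a$ nor $\G_m$, as otherwise $S$ would be
birational to $\P^1\times\P^1$. It contains no torus of dimension $2$, as $S$ would
be birational to that torus. So $H'$ is an anisotropic torus of dimension at most
$1$, or an anisotropic group of type $A_1$. In the second case the stabiliser of a
general $k$-point is a maximal torus or its normaliser. Then $S$ is birational to
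a quadric with a point or to $\P^2$, a contradiction.
\end{proof}

\subsection{Equivariant torsors}

\begin{lemma}\label{lem:torsor}
Let $G,N\subseteq\Bir(X)$ be connected algebraic subgroups, with $N\neq1$
normalised by $G$. Let $B$ be a smooth projective model of $X/N$ on which $G$ acts
regularly.
\begin{enumerate}
\item If $N=\G_m$, then $X$ is $G$-birational to a $G$-linearised line bundle on
$B$.
\item If $N$ is a vector group, then $X$ is $G$-birational to an equivariant
$\EE$-torsor over a $G$-stable dense open subset $B^0\subseteq B$. Here $\EE$ is a
$G$-linearised vector bundle on $B$, generically generated by its global sections.
\item In {\rm(2)}, suppose that $B\setminus B^0$ is the support of an effective
divisor $\Delta$. Then for $n\gg0$ the torsor extends to an equivariant
$\EE(n\Delta)$-torsor over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N\rtimes G$ acts regularly on $X$. Let $X^0$ be the open set
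where the map to $B$ is defined and smooth and the $N$-orbits have maximal
dimension. In (1), we also require trivial stabilisers in $N$. The set of points
of $B$ over which the fibre of $X^0$ is geometrically irreducible is
constructible, dense and $G$-stable. Let $j\colon B^0\to B$ be the inclusion of its
interior. Each fibre over $B^0$ is a single $N$-orbit.

(1) We obtain a $G$-linearised line bundle $\LL^0$ on $B^0$. The sheaf $j_*\LL^0$ is
the union of its coherent $G$-subsheaves. Choose one that restricts to $\LL^0$ and
take its double dual.

(2) The stabilisers in $N$ form a subbundle of $N\otimes\O_{B^0}$, and over $B^0$ the
variety $X^0$ is a torsor under the quotient $\EE^0$. Let $\EE$ be the double dual
of the image of $N\otimes\O_B$ in $j_*\EE^0$. It is locally free because
$\dim B\le2$.

(3) Cover $B$ by finitely many affine open sets $B_i$. The sets $B_i\cap B^0$ are
affine, so the torsor has sections $\sigma_i$ over them. For $n\gg0$, the
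differences $\sigma_i-\sigma_l$ have poles of order at most $n$ along $\Delta$. The
same holds along $G\times\Delta$ for the differences $g\cdot\sigma_i-\sigma_l$, seen
as rational sections on $G\times B$. The first condition extends the torsor, and
the second extends the action.
\end{proof}

\section{Non-reductive groups}\label{sec:nonred}

\subsection{Affine groups of vector bundles}
Let $\EE$ be a vector bundle on a smooth projective variety. We denote by
$\Aff(\EE)$ the neutral component of the group of automorphisms of its projective
completion that preserve the divisor at infinity. This group acts on the base,
and by affine maps between the fibres of $\EE$. For $b\ge0$ we have
\begin{equation}\label{eq:coh}
H^j(\F_a,\O(bs+df))=\bigoplus_{i=0}^{b}H^j(\P^1,\O(d-ia)).
\end{equation}

\begin{lemma}\label{lem:aff}
The following groups are covered:
\begin{enumerate}
\item $\Autz(\P(\O\oplus\LL))$, for any line bundle $\LL$ on $\P^2$, $Q_L$ or $\F_0$;
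\item $\Aff(\LL)$, for any effective line bundle $\LL$ on $\F_a$ with $a\geq 1$;
\item $\Aff(\O(a)\oplus\O(d))$ over $\P^1$, for $0\le a\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Autz(\RR_{m,0})$ is covered for all $m\ge0$, because
$\RR_{0,0}=\P^1\times\P^2$ and $\RR_{1,0}$ is the blow-up of a line in $\P^3$. This
proves (3) for $a=d$.

(1) Over $\P^2$ or $Q_L$, the threefold is in (a) or (c), or it is the blow-up of a
point in $\P^3$. Over $\F_0$ we may assume $\LL=\O(b,-c)$ with $b\ge|c|$. The
threefold is then in (b), unless $(b,c)=(1,0)$ or $c=1$. In the first case it is
$\P^1\times\F_1$, which contracts to $\P^1\times\P^2$. In the second case
$H^0(\LL^{\pm1})=0$, so the group is a quotient of $\GL_2\times\GL_2$ acting on the
total space of $\O(b,-1)$. This space is the blow-up of the zero section of
$\O_{\P^1}(b)^{\oplus2}$, so the group acts on $\RR_{b,0}$.

(2) and (3). Let $\LL=\O(bs+df)$ with $b,d\ge0$. The curve $s$ is invariant, so
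multiplication by its equation conjugates $\Aff(\LL)$ into $\Aff(\LL(s))$. By
\eqref{eq:coh}, this inclusion is an equality once $ab\ge d$. We may therefore
assume $b=\lceil d/a\rceil$. If $a=1$, then $\LL$ comes from $\P^2$ and we apply (1).
If $a\ge2$, and $d=0$ or $d>a$, then $\P(\O\oplus\LL)=\FF_a^{b,ab-d}$ is in (b).

The total space of $\O(a)\oplus\O(d)$ is that of $\O(s+df)$ over $\F_a\setminus s$.
Let $y,x$ be fibre coordinates on the two summands, and let $z$ be a coordinate on
$\P^1$. By \eqref{eq:coh}, the translations in $\Aff(\O(s+df))$ are
\[
x\mapsto x+p_d(z)+y\,p_{d-a}(z),\qquad \deg p_i\le i .
\]
If $0\le a<d$, then $\Aff(\O(a)\oplus\O(d))$ preserves the direction $\O(d)$, so it
lies in $\Aff(\O(s+df))$. We have already shown that the latter group is covered,
and this proves (3). Finally, if $1\le d\le a$, then $b=1$, and $\Aff(\O(s+df))$
acts by maps that are affine in $(x,y)$. It is thus covered by (3).
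\end{proof}

\subsection{Reduction to affine bundles}\label{ss:nonred}
Let $a\ge1$, $1\le i\le b$ and $d=ia-2$. By \eqref{eq:coh}, the group
$H^1(\F_a,\O(bs+df))$ has the one-dimensional summand $H^1(\P^1,\O(-2))$. A generator
of this summand defines a torsor whose projective completion is the Umemura bundle
$\UU_a^{b,c}$, with $c=ab-d=a(b-i)+2$. This is a restatement of the transition
function in \cite[\S5.1]{BFT}.

\begin{proposition}\label{prop:nonred}
A connected non-reductive algebraic subgroup $G\subseteq\Bir(X)$ is covered or of
unbounded type. A group of unbounded type is solvable and not maximal, and each of
its tori lies in an isotropic torus of $\Bir(X)$.
\end{proposition}

\begin{proof}
Let $N$ be the centre of $R_u(G)$, let $B=X/N$, and let $H$ be the image of $G$ in
$\Bir(B)$. We apply Lemma~\ref{lem:torsor}. If $B$ is a point, then $G$ acts by affine
maps on $\A^3$, hence on $\P^3$. If $B=\P^1$, then $G$ acts on a torsor under some
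$\O(a)\oplus\O(d)$ with $a,d\ge0$. This torsor is trivial, so $G$ is covered by
Lemma~\ref{lem:aff}(3).

Now let $B$ be a surface. If $(B,H)$ is not exceptional, we choose the model given by
Lemma~\ref{lem:surfaces}.

\smallskip
\emph{Suppose that $H$ is solvable.} Apply Borel's fixed point theorem to the system of
divisors in a sufficiently ample class that contain $B\setminus B^0$, and sum over
Galois conjugates. This gives an $H$-stable ample effective divisor $\Delta$ that
contains $B\setminus B^0$. Shrink $B^0$ to the complement of $\Delta$. For $n\gg0$ the
bundle $\LL=\EE(n\Delta)$ is effective and $H^1(B,\LL)=0$. Hence $G$ is conjugate into
$\Aff(\LL)$. If $(B,H)$ is not exceptional, then $G$ is covered by Lemma~\ref{lem:aff}.

If $(B,H)$ is exceptional, then $H$ is a torus and
\[
G\subseteq H^0(B,\LL)\rtimes\widetilde H,
\]
where the torus $\widetilde H$ is an extension of $H$ by $\G_m$. After conjugation,
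$G=U\rtimes T$ with $U\subseteq H^0(B,\LL)$ and $T\subseteq\widetilde H$. If $\dim U=1$,
we trivialise $\LL$ generically by a generator of $U$ and obtain
$G\subseteq\PGL_2\times H$. Then $G$ is covered by (h). If $\dim U\ge2$, then $G$ is of
unbounded type. Every group of unbounded type falls into this case, and
$h^0(B,\LL)$ tends to infinity with $n$. This proves the second assertion.

\smallskip
\emph{Suppose that $H$ is not solvable.} Then $(B,H)$ is not exceptional. If $B=\P^2$
and $H$ fixes a geometric point, then this point is unique, hence rational, and we
blow it up. Now $H$ has no fixed point on $B$, since point stabilisers in
$\Autz(\F_a)$ are solvable for every $a$. So $B\setminus B^0$ is a divisor or is empty,
and $G$ acts on a torsor under an effective line bundle $\LL$ on $B$. If the class
$\xi\in H^1(B,\LL)$ of this torsor is zero, we apply Lemma~\ref{lem:aff}.

Otherwise $B=\F_a$ with $a\ge1$, and $\LL=\O(bs+df)$ with $b,d\ge0$. After
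conjugation, a Levi subgroup of $G$ provides a homomorphism $\SL_2\to G$ that lifts
the standard action on $\F_a$. The class $\xi$ is $\SL_2$-invariant. The non-zero
summands in \eqref{eq:coh} are irreducible $\SL_2$-modules, so $\xi$ generates a
summand with $d-ia=-2$. Hence $G$ acts on $\UU_a^{b,c}$, and $ia\ge2$.

This bundle is in (b) unless $(a,i)=(1,2)$, or $a\ge2$ and $i=1$. In these two cases,
\cite[Lemma~5.3.6]{BFT} gives birational maps that conjugate $\Autz(\UU_a^{b,c})$
into the group of a split smooth quadric and of $\RR_{a-1,0}$ respectively. These
maps are defined over $\Q$, so $G$ is covered.
\end{proof}

\section{Reductive groups}\label{sec:red}

In \S\ref{ss:BT} and \S\ref{ss:redstab}, the group $G\subseteq\Bir(X)$ is connected and
reductive, it acts regularly on $X$, and its derived group $G'$ is non-trivial. The
\emph{generic stabiliser} is the stabiliser in $G'_{k(X)}$ of the generic point of $X$.

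\subsection{Non-reductive generic stabiliser}\label{ss:BT}

\begin{proposition}\label{prop:BT}
If the generic stabiliser is not reductive, then $G$ is covered.
\end{proposition}

\begin{proof}
Apply the Borel--Tits theorem over $k(X)$. It gives a $G$-equivariant rational map
$x\mapsto P(R_u(G'_x))$ from $X$ to a projective homogeneous $G'$-variety $W$ of positive
dimension. Replace $X$ by its domain of definition, and choose $w\in W(k)$. Then
$X=G\times^{G_w}X_w$. Since $G_w$ is parabolic, $X$ is birational to $W\times X_w$. In
particular $X_w$ is a unirational variety. If $\dim W=3$, then $X=W$ is a flag
threefold.

\smallskip
\emph{Suppose that $\dim W=1$.} Then $W=\P^1$, and $G=G_1M$ is an almost direct product,
where $G_1$ is split of type $A_1$ and $M$ acts trivially on $W$. Let $B_1\subset G_1$ be
the stabiliser of $w$. For general $x\in X_w$, the non-trivial group $R_u(G'_x)$ lies in
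the one-dimensional group $R_u(B_1)$. So $R_u(B_1)$ acts trivially on $X_w$, and $B_1$
acts through a group $N$ that is trivial or isomorphic to $\G_m$.

If $N$ is trivial, then $X=\P^1\times X_w$ and $G=\PGL_2\times H$ with
$H\subseteq\Bir(X_w)$. By Lemma~\ref{lem:surfaces}, $G$ is covered by (a), (b) or (h). If
$N=\G_m$, then $N$ acts on $X=G_1\times^{B_1}X_w$ and commutes with $G$. The quotient is
$\P^1\times\P^1$, with a regular action of $G$. We conclude by
Lemmas~\ref{lem:torsor}(1) and~\ref{lem:aff}(1).

\smallskip
\emph{Suppose that $\dim W=2$.} Then $W$ is $\P^2$, $\F_0$ or $Q_L$, and $G'$ maps onto
$\Autz(W)$. We complete $X_w$ to $\P^1$ and replace $X$ by $G\times^{G_w}\P^1$. If $G_w$ is
transitive on $\P^1$, then $X$ is a flag threefold.

Otherwise $X_{\kb}\to W_{\kb}$ has an invariant section. Its complement is a torsor under
a line bundle $\LL$, with an invariant class in $H^1(W_{\kb},\LL)$. Such a class can be
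non-zero only if $W_{\kb}=\P^1\times\P^1$ and $\LL$ is $\O(0,-2)$ or $\O(-2,0)$. Then
$X_{\kb}=(\P^1)^3$, and $X$ is a flag threefold. So we may assume that
$X_{\kb}=\P(\O\oplus\LL)$. We may also assume that $\LL$ is non-trivial, as otherwise $X$ is
again a flag threefold. Let $A$ be the neutral component of the group of automorphisms of
$X$ over $W$.

If $\LL$ or $\LL^{-1}$ is effective, then $A$ fixes exactly one section, which is therefore
defined over $k$. Its complement is a torsor under an effective line bundle on $W$. This
torsor is trivial, and Lemma~\ref{lem:aff}(1) applies.

In the remaining case $\LL=\O(b,-c)$ with $b,c>0$, up to inversion. Then $A$ is a
one-dimensional torus that fixes exactly two sections. Their normal bundles are $\LL$ and
$\LL^{-1}$, so a Galois element exchanges them if and only if it exchanges the rulings of
$W_{\kb}$. If $W=\F_0$, then Lemma~\ref{lem:aff}(1) applies. If $W=Q_L$, then $b=c$ and
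$A\simeq T_L$. The complements of the two sections in $X$ and in $\HH_{L,b}$ are then
geometrically isomorphic $T_L$-torsors over $Q_L$, so they differ by a class in
$H^1(k,T_L)$. The first torsor has a $k$-point, and the second has a $k$-point over every
point of $Q_L(k)$. The class is therefore zero, and $X\simeq\HH_{L,b}$. This threefold is
in (d) or contracts to $\P^3$.
\end{proof}

\subsection{Reductive generic stabiliser}\label{ss:redstab}
Up to a scalar, $q$ is the reduced norm on the pure quaternions of a quaternion algebra
$D$. Then $\Spin(q)=\SL_1(D)$, and $\SO(q)=\PGL_1(D)$ is open in $\P(D)$.

\begin{proposition}\label{prop:redstab}
If the generic stabiliser is reductive, then $G$ is covered.
\end{proposition}

\begin{proof}
Let $\mathfrak h\subset\mathfrak g$ be the Lie algebras of the generic stabiliser and of
$G'$, over an algebraic closure of $k(X)$. The Killing form is non-degenerate on
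$\mathfrak h$. The kernel of $\mathfrak h\to\mathfrak{so}(\mathfrak h^\perp)$ is an ideal of
$\mathfrak g$ that acts trivially on $X$, so it is zero. As $\dim\mathfrak h^\perp\le3$, we
get $\dim\mathfrak g\le6$. This leaves three cases.

\smallskip
\emph{Case 1: $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $\mathfrak h$ is diagonal.}
Over $\kb$ the open orbit is $\SL_2$ or $\PGL_2$, with the two-sided action. Its group of
equivariant automorphisms is finite, so $G=G'$. Complete this orbit to a smooth quadric or
to $\P^3$, and call the completion $Z$. The Galois group acts on $Z$ by semilinear
birational maps that normalise $G$. Their base loci are $G$-stable and of dimension at most
$1$. They are thus empty, since all orbits in $Z$ have dimension at least $2$. Hence $Z$
descends to a flag threefold that is $G$-birational to $X$.

\smallskip
In the other two cases $G'$ is a quotient of some $\Spin(q)$.

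\emph{Case 2: $\mathfrak g=\mathfrak{sl}_2$ and $\dim\mathfrak h=1$.}
The map $x\mapsto\operatorname{Lie}(G'_x)$ and the quotient by $G'$ give a $G$-equivariant
map $X\dashrightarrow\P^2\times\P^1$. Its degree is the index of the generic stabiliser in
the normaliser of a maximal torus. If the degree is $1$, we are done.

If the degree is $2$, then the branch divisor is $G'$-stable. It contains $C\times\P^1$,
because the general orbits are irreducible. So it consists of $C\times\P^1$ and of fibres
over $\P^1$. Hence $X$ is birational to $q(x_0,x_1,x_2)=g(u_0,u_1)x_3^2$, with $g$
square-free of even degree, and $G$ fixes the roots of $g$. If $\deg g\ge4$, then $G=\SO(q)$
and we are in (e). If $\deg g=2$, then $X$ is birational to the quadric $q(x)=g(u)$ in
$\P^4$, on which $\SO(q)\times\SO(g)$ acts. If $\deg g=0$, then $X$ is birational to the
product of a quadric surface and $\P^1$, on which $\SO(q)\times\PGL_2$ acts. In these last
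two cases $G$ lies in the group generated by the stated group and the covering involution.
Being connected, it lies in the stated group, and so it acts on a flag threefold.

\smallskip
\emph{Case 3: $\mathfrak g=\mathfrak{sl}_2$ and $\mathfrak h=0$.}
We may assume that $X=\Spin(q)/\widetilde F$ with $\widetilde F$ finite. Then $G$ lies in the
image of $\Spin(q)\times N(\widetilde F)^\circ$, where $N(\widetilde F)$ is the normaliser. If
$\widetilde F$ is central, this group acts on the quadric $\Nrd(x)=t^2$ or on $\P(D)$.

Suppose that $\widetilde F$ is geometrically cyclic of order $n\ge3$. Then
$T=N(\widetilde F)^\circ$ is a torus and $\widetilde F=T[n]$. If $T$ is split, then $X/T$ is
birational to $\P^1\times\P^1$ with the diagonal action, and Lemmas~\ref{lem:torsor}(1)
and~\ref{lem:aff}(1) apply. If $T$ is anisotropic and $n$ is odd, we are in (g). If $T$ is
anisotropic and $n=2b$, then $T$ spans a quadratic field $L\subset D$. Viewing $D$ as a right
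$L$-vector space, we find that $X$ is equivariantly birational to $\P(D)/T_L[b]$, hence to
$\HH_{L,b}$.

Otherwise $-1\in\widetilde F$, and $X=\SO(q)/F$ with $F$ not geometrically cyclic. Then
$G=\SO(q)$. If $X$ is not in (f), then one of the following holds.
\begin{itemize}[leftmargin=*]
\item The type is $(2,2,3)$ and a branch point of order $2$ is rational. Its fibre is a
$k$-point of $\Sym^3C$ with stabiliser $F$. So $X$ is open in $\Sym^3C\simeq\P^3$.
\item The type is $(2,3,3)$ and a branch point of order $3$ is rational. Its fibre is a
$k$-point of $\Sym^4C\simeq\P^4$ with stabiliser $F$. The closure of its orbit is the
invariant smooth quadric.
\item The type is $(2,2,2)$ and a branch point is rational. The branch points correspond to
the three involutions of $F$. So the axes of two of them form a Galois-stable pair of
orthogonal lines in $\kb^3$. This pair is a $k$-point with stabiliser $F$ of a form of
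$\{(\ell_1,\ell_2)\in\P^2\times\P^2\mid\ell_1\perp\ell_2\}$.
\end{itemize}
In each case $G$ acts on a flag threefold birational to $X$.
\end{proof}

\subsection{Tori and proof of Theorem~\ref{thA}}\label{ss:proofA}

\begin{lemma}\label{lem:isotropic}
Every isotropic torus $T\subseteq\Bir(X)$ is covered.
\end{lemma}

\begin{proof}
Choose $\G_m\subseteq T$, and put $S=X/\G_m$ and $H=T/\G_m$. By Lemma~\ref{lem:torsor}(1), the
torus $T$ acts on a line bundle $\LL$ over any smooth projective $H$-model of $S$. If $(S,H)$
is not exceptional, we take the model of Lemma~\ref{lem:surfaces}. We make $\LL$ effective by
twisting with an $H$-stable ample divisor, and apply Lemma~\ref{lem:aff}.

Suppose that $(S,H)$ is exceptional. It suffices to find a $T$-semi-invariant rational section
of $\LL$. Indeed, $T$ then acts on $\A^1\times S$ as $\G_m\times H$, and is covered by (h). If
$S=S_6$, such a section exists because $\Pic(S_6)$ is generated by the invariant hexagon.
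Otherwise $S$ is irrational and $\dim H\le1$, so $T$ is $\G_m\times H$ or $R_{L/k}\G_m$. In the
first case the section exists by Hilbert's Theorem~90. In the second case the same theorem
shows that $X$ is $T$-birational to $T\times\P^1$. Then $S$ is birational to $H\times\P^1$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:3tori}
Every three-dimensional torus $T\subseteq\Bir(X)$ is covered.
\end{lemma}

\begin{proof}
The threefold $X$ is $T$-birational to $T$, so by (i) we may assume that $T$ is rational. The
Galois action on cocharacters defines one of the $73$ conjugacy classes of finite subgroups of
$\GL_3(\Z)$. By a theorem of Kunyavski\u\i\ \cite{Kun} (see also \cite{HY}), exactly $58$ of
these classes give rational tori, and the other $15$ give irrational tori. It is thus enough
to exhibit $58$ classes whose tori are rational and covered. We use the crystallographic
symbols for the $73$ classes \cite{IT}.

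There are $24$ classes whose lattice is of type $F$ or $I$: six orthorhombic, eight tetragonal
and ten cubic. Each of the other $49$ classes lies in the symmetry group of the primitive cubic
lattice or of the primitive hexagonal lattice. In the first case the Galois group preserves the
fan of $(\P^1)^3$, so $T$ is open in a flag threefold. In the second case $T=T_1\times T_2$ with
$\dim T_i=i$. Then $T$ is rational and lies in $\PGL_2\times T_2$, which is covered by
Lemma~\ref{lem:surfaces}.

The four classes $Fmm2$, $Imm2$, $I4$ and $I4mm$ fix a non-zero vector. Their tori are covered
by Lemma~\ref{lem:isotropic}, and they are birational to $\G_m\times(T/\G_m)$, hence rational.
The five classes $I222$, $I\bar4$, $I\bar42m$, $I23$ and $I\bar43m$ preserve the fan of $\P^3$,
whose symmetry group is $I\bar43m$. Their tori are open in $\P^3$. This gives $49+4+5=58$
classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
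If $G$ is not reductive, apply Proposition~\ref{prop:nonred}. If $G$ is reductive and not a
torus, apply Propositions~\ref{prop:BT} and~\ref{prop:redstab}. If $G$ is a torus, then
$\dim G\le3$, and we apply Lemmas~\ref{lem:isotropic} and~\ref{lem:3tori}.
\end{proof}

\section{Maximality and rationality}\label{sec:max}

\subsection{Homogeneous spaces of groups of type $A_1$}

\begin{proposition}\label{prop:maxfg}
The groups of Families {\rm(f)} and {\rm(g)} are maximal.
\end{proposition}

\begin{proof}
Let $G$ be such a group, acting on $X=\Spin(q)/\widetilde F$. The group $\widetilde F$ is not
central and lies in no split torus. The connected centraliser of $\Spin(q)$ in $\Bir(X)$ is
trivial in (f), and is an anisotropic torus in (g). A connected group containing $G$ is not
solvable, so it is covered, by Theorem~\ref{thA} and Proposition~\ref{prop:nonred}. It therefore
suffices to show that an inclusion $G\subseteq G_Y$ is an equality. The open orbit $X$ embeds in
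$Y$. Let $y\in Y(k)$ be its base point, with stabiliser $\widetilde F$.

If $Y$ is in (f) or (g), then $G$ and $G_Y$ have the same derived group. Each is generated by this
group and its connected centraliser, so $G=G_Y$. We exclude the other families, (i) being clear.

Suppose that $Y$ has an equivariant morphism onto $\P^1$. Then $\widetilde F$ lies in a Borel
subgroup defined over $k$, hence in a split torus. This excludes (b), (e), (h) and
$\P^1\times\P^2$. In (c), the image of $\Spin(q)$ is conjugate into the linear part of
$G_Y=\Aff(\LL)$, so it commutes with a copy of $\G_m$, which is impossible. In (d) it commutes with
$T_L$, so $X$ is in (g). But $\Spin(q)$ acts diagonally on $(Q_L)_{\kb}$, so $-1$ acts trivially on
$\O(b,-b)$. Then $\widetilde F$ has even order, a contradiction. On $R_{E/k}\P^1$, the stabilisers
in an open orbit are central.

In the three remaining cases, the action comes over $\kb$ from a representation of $\SL_2$. Let
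$V_i$ be the irreducible representation of dimension $i+1$. There is a unique equivariant
isomorphism $\P(V_i)\simeq\Sym^iC_{\kb}$, so this isomorphism is compatible with Galois actions.
\begin{itemize}[leftmargin=*]
\item Let $Y=\P^3$. Only $V_1^{\oplus2}$ and $V_3$ give an open orbit. For the first,
$\widetilde F$ is central. For the second, $F$ has type $(2,2,3)$ and $y$ is a Galois-stable
$F$-orbit of three points of $C$. So a branch point of order $2$ is rational.
\item Let $Y$ be a quadric. Only $V_1^{\oplus2}\oplus V_0$ and $V_4$ give an open orbit. For the
first, $\widetilde F$ is trivial. For the second, $F$ has type $(2,3,3)$ and $y$ is a Galois-stable
$F$-orbit of four points. So a branch point of order $3$ is rational.
\item Let $Y_{\kb}$ be the variety of flags in $\P^2$. For $V_1\oplus V_0$, the group
$\widetilde F$ is trivial. For $V_2$, the group $F$ has type $(2,2,2)$, and the two projections of
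$y$ form a Galois-stable pair of axes of involutions. So a branch point is rational.
\end{itemize}
Each conclusion contradicts the definition of (f) and (g).
\end{proof}

\subsection{Groups with an exceptional quotient}

\begin{lemma}\label{lem:exc}
Let $G\subseteq G_Y$ be a connected subgroup, with $Y$ unirational. Let $U$ be a normal unipotent
subgroup of $G$ whose general orbits are curves. Suppose that $S=Y/U$ and the image $H$ of $G$ in
$\Bir(S)$ form an exceptional pair. Then $Y$ is in Family {\rm(h)}, and $\dim U=1$.
\end{lemma}

\begin{proof}
Let $P=P(U)\subseteq G_Y$ be the parabolic subgroup of \S\ref{ss:groups}. It contains $G$. Put
$U_0=U$, and let $U_{i+1}$ be the normaliser of $U_i$ in $R_u(P)$. These groups are normalised by
$G$, and $U_i=R_u(P)$ for large $i$.

Assume that $k(Y)^{U_i}=k(S)$. Then $U_{i+1}G$ acts on $S$ through a connected group containing $H$.
By Lemma~\ref{lem:surfaces} this group is a torus, so $k(Y)^{U_{i+1}}=k(S)$. By induction,
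$k(Y)^{R_u(P)}=k(S)$. Hence $P$ acts on $S$, and it does so through an anisotropic torus. Every
connected split solvable subgroup of $P$ therefore acts trivially on $S$. By conjugacy, every
connected split solvable subgroup of $G_Y$ has orbits of dimension at most $1$.

This fails in (a), where the unipotent radical of a parabolic subgroup has an open orbit. It fails
in (b), where $G_Y$ contains $\G_m^2$. It fails in (c) and (d), where a unipotent subgroup has an
open orbit on the base. In (e), (f) and (g), the existence of $U$ forces $q$ to be isotropic, and
then a Borel subgroup of $\Spin(q)$ has orbits of dimension $2$. In (i) there is no unipotent
subgroup. So $Y$ is in (h), and $U\subset\PGL_2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thB} and~\ref{thC}}\label{ss:proofBC}

\begin{proof}[Proof of Theorem~\ref{thB}]
(1) Each $G_Y$ has dimension at least $3$. By Theorem~\ref{thA} and Proposition~\ref{prop:nonred},
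it remains to show that each $G_Y$ is maximal.

For $Y$ in (a)--(e), the threefold $Y_{\kb}$ belongs to the explicit families of
\cite[Theorem~E]{BFT}. For instance, the threefolds over $Q_L$ in (c) and (d) become
$\FF_0^{b,-b}$ and $\FF_0^{b,b}$. By \cite[Corollary~G]{BFT}, the group $G_Y$ is maximal over $\kb$,
hence over $k$. Families (f) and (g) were treated in Proposition~\ref{prop:maxfg}.

Let $G=\PGL_2\times H$ be in (h). A connected group containing $G$ is not solvable, so it is
conjugate into some $G_{Y'}$. Lemma~\ref{lem:exc}, applied to $\G_a\times H$, shows that
$G_{Y'}=\PGL_2\times H'$ is in (h). The two copies of $\PGL_2$ coincide, so $H\subseteq H'$ in
$\Bir(S)$. As $H$ is maximal, $H=H'$.

Let $G$ be in (i), and suppose that $G\subsetneq G_1$. Then $G_1$ has rank $3$ and is not a torus. If
$G_1$ is covered, then $Y$ is birational to a member of (a)--(d) or to some $\P^1\times S_6$. If
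$G_1$ is of unbounded type, then $G$ is isotropic by Proposition~\ref{prop:nonred}. In both cases
$Y$ is rational (see Proposition~\ref{prop:rational}), a contradiction.

\smallskip
(2) Suppose that $T$ is not maximal and lies in no larger torus. Take $G_1\supsetneq T$. It is not a
torus, and by Proposition~\ref{prop:nonred} it is not of unbounded type. So $G_1$ is covered, and
$T$ is conjugate to a maximal torus of some $G_Y$. Conversely, such a torus is not maximal. It
remains to show that $T$ lies in a larger torus if and only if the condition on $\alpha$ holds.

If $T\subsetneq T'$, take a dense open subset $X^0$ of a model of $X$ that is a $T'$-torsor. Then
$X^0\to X^0/T$ extends $\alpha$, and $T'/T$ acts faithfully on its base.

Conversely, suppose that $\alpha$ extends over a model $B^0$ with a faithful action of a torus
$H\ne1$. Put $K=k(B)^H$. The generic fibre of $X$ over $B/H$ has a model $Z$ that is a $T$-torsor over
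an $H$-torsor. So $Z_{\bar K}$ is isomorphic to a power of $\G_m$. Hence $Z$ is a torsor under the
$K$-torus $T'$ with character lattice $M=\bar K[Z]^*/\bar K^*$. This torus is an extension of $H_K$ by
$T_K$. The absolute Galois group of $\kb K$ acts on $M$ unipotently and through a finite group, hence
trivially. So $T'$ is defined over $k$. It acts on $X$ and strictly contains $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
A covered group lies in a maximal one by Theorem~\ref{thB}. Let $G$ be a torus that is not covered.
By Proposition~\ref{prop:nonred} and Lemma~\ref{lem:isotropic}, it lies in no group of unbounded
type. By Theorem~\ref{thA}, all connected groups containing $G$ have dimension at most $2$, so one of
them is maximal. Thus a group that is not of unbounded type lies in a maximal one.

A group of unbounded type lies in no torus, and by Lemma~\ref{lem:exc} it is not covered. By
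Theorem~\ref{thB}(1), it lies in no maximal subgroup.

If such a group exists, then $X$ is birational to $\P^1\times(X/U)$. Conversely, let $(S,H)$ be
exceptional, and let $S^0$ be an affine model of $S$ on which the torus $H$ acts. Choose an $H$-stable
subspace $U\subset k[S^0]$ of finite dimension at least $2$. The group $U\rtimes H$ acts on
$\A^1\times S^0$, with $U$ acting by translations of $\A^1$, and it is of unbounded type.
\end{proof}

\subsection{Rationality and proof of Corollary~\ref{corD}}\label{ss:rational}

\begin{proposition}\label{prop:rational}
The members of Families {\rm(a)--(d), (f)} and {\rm(g)} are rational.
\end{proposition}

\begin{proof}
In (a) a unipotent subgroup has an open orbit, and in (b) and (c) the threefold is a projective bundle
over a rational variety. Over a field, torsors under a one-dimensional torus are killed by $2$. The
generic fibre of $\HH_{L,b}\to Q_L$ corresponds to $b$ times the torsor given by $\HH_{L,1}$. So
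$\HH_{L,b}$ is birational to $\P^3$ or to $Q_L\times T_L$. Likewise, working over $\Spin(q)/T$, a member
of (g) is birational to the rational quadric $\Spin(q)$.

Let $X=\SO(q)/F$ be of type $(2,2,m)$ with $m\ge3$. For a non-isotropic line $\ell$ of pure quaternions,
$A_\ell=k\oplus\ell$ is an \'etale quadratic algebra, and $\ell^\perp$ is a free $A_\ell$-module of rank
$1$. Its $m$-th tensor power over $A_\ell$ carries the quadratic form
$q_m(y_1\otimes\dots\otimes y_m)=\prod q(y_i)$.

Let $\ell_0$ be the axis of the rotations of order $m$ in $F$. The $m$ elements of $F(\kb)$ outside the
cyclic subgroup of order $m$ are the conjugations by the elements $\zeta j$. Here
$j\in\ell_0^\perp\otimes\kb$ is fixed, and $\zeta\in A_{\ell_0}\otimes\kb$ satisfies $\zeta^m\in\kb^*$.
So the line spanned by $j^{\otimes m}$ is defined over $k$. Let $w_0$ generate it, and put $e=q_m(w_0)$.
The stabiliser of $(\ell_0,w_0)$ is $F$, so $X$ is birational to
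\[
X_m=\{(\ell,w)\mid w\in(\ell^\perp)^{\otimes m},\ q_m(w)=e\}.
\]
If $y$ is a general rational section of $\ell\mapsto\ell^\perp$, then tensoring with $y\otimes y/q(y)$ is a
birational map $X_{m-2}\dashrightarrow X_m$. Now $X_0$ is birational to the quadric $\Nrd(w)=e$, and $X_1$
is birational to a $\P^1$-bundle over the quadric $q(w)=e$. Since $X(k)$ is dense, $X$ is rational.

In the other four types, $X$ is open in a smooth Fano threefold of Picard rank $1$ over $k$.
\begin{itemize}[leftmargin=*]
\item In types $(2,3,4)$ and $(2,3,5)$, take the closure of the orbit of the octahedron in $\Sym^6C$ or of
the icosahedron in $\Sym^{12}C$. It is a form of the quintic del Pezzo threefold or of the Mukai--Umemura
threefold of genus $12$ \cite{MU}.
\item In type $(2,3,3)$, the two conjugate tetrahedra define a $k$-point of some $R_{L/k}(\Sym^4C)$. Over
$\kb$, its orbit closure is the graph of the Hessian map on the invariant quadric. This is the blow-up of
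the quadric along a rational normal quartic, and the Galois group exchanges its two contractions.
\item In type $(2,2,2)$, the three conjugate axes define a $k$-point of some $R_{E/k}\P^2$. Over $\kb$, its
orbit closure is the variety of pairwise orthogonal triples. This is a smooth intersection of divisors of
degrees $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ in $(\P^2)^3$, and the Galois group permutes the factors
transitively.
\end{itemize}
Kuznetsov and Prokhorov proved that a smooth Fano threefold of Picard rank $1$ over $k$, of any of these
four geometric types, is rational if it has a $k$-point; see \cite[Theorem~1.1]{KP1} and
\cite[Theorem~1.2]{KP2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Part (1) follows from Theorem~\ref{thB} and Proposition~\ref{prop:rational}. Part (2) follows from
Theorem~\ref{thC}, since a surface $S_6$ exists over such a field.

(3) There is no surface $S_6$ over $\R$. Let $S$ be a smooth projective real surface such that
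$\P^1\times S$ is rational. Then $S$ is geometrically rational, and $S(\R)$ is non-empty and connected. By
Comessatti's theorem \cite[Chapter~VI]{Sil}, $S$ is rational. So Theorem~\ref{thC} gives the first
assertion.

For definite $q$, complex conjugation acts on the sphere $C(\C)$ as the antipodal map. It exchanges the two
$\mathfrak A_4$-orbits of size $4$, and also the two $\mathfrak S_3$-orbits of size $3$. So the first two
examples are in (f), while the lens spaces are in (g). Over $\C$, Case~3 of the proof of
Proposition~\ref{prop:redstab} conjugates each of these groups into a group of larger dimension.
\end{proof}

\section{Maximal subgroups of dimension one}\label{sec:tori}

In this section $k$ is a $p$-adic field. We fix a quadratic extension $L/k$, and a cyclic cubic extension
$E/k$ with Galois group $\langle\sigma\rangle$. We use the method of Segre and Manin for minimal cubic
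surfaces, together with the boundary that Chan and Ingalls \cite{CI} attach to a Brauer class.

\subsection{A family of torus actions}
Let $\theta\in L$ have trace $1$. Consider the bilinear form
$\beta((z,w),(z',w'))=zz'-\operatorname{Tr}_{L/k}(\theta w\bar w')$ on $k\oplus L$, and let
$X_\theta\subset R_{E/k}\P^2$ be given by $\beta(v,\sigma v)=0$. Over $\kb$, its equations in $(\P^2)^3$ are
\[
z_iz_{i+1}=\theta\,x_iy_{i+1}+\bar\theta\,y_ix_{i+1},\qquad i\in\Z/3 .
\]
It contains the $k$-point $z=w=1$. For $\theta=1/2$ it is a form of the smooth variety of orthogonal
triples. So $X_\theta$ is smooth for all but finitely many $\theta$, and it is then rational by
\cite[Theorem~1.2]{KP2}. We assume this, and also that $\lambda=(\theta/\bar\theta)^3\neq-1$.

The norm-one torus of $L$ acts on $w$ by multiplication. Let $T_\theta\subset\Bir(X_\theta)$ be its image.
On the chart $z_1=z_2=z_3=1$, put $u_i=\theta x_iy_{i+1}$ and $r_i=u_i/(1-u_i)$. The six monomials
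$x_iy_{i\pm1}$ generate the lattice of invariant monomials. So the quotient $X_\theta/T_\theta$ is
birational to a form $\Sigma$ of the sextic del Pezzo surface
\[
\{r_1r_2r_3=\lambda\}\subset(\P^1)^3 .
\]
The group $\operatorname{Gal}(LE/k)\simeq\Z/6$ permutes the indices cyclically and inverts the $r_i$. It acts
simply transitively on the sides of the hexagon and on its vertices. In particular $\Sigma$ has Picard rank
$1$.

The function $x_1x_2x_3$ has odd weight, and its norm is $h=u_1u_2u_3/\theta^3$. Hence the class $\alpha$ of
the torsor is the quaternion class $(L,h)$ in the Brauer group of $k(\Sigma)$. The divisor of $h$ is the
hexagon minus the three conics $\Gamma_i=\{r_i=-1\}$. As $\lambda\ne-1$, these conics form a triangle.

Let $\widetilde S\to\Sigma$ be the blow-up of the vertices of this triangle. On $\widetilde S$, the divisor
$\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$ consists of three disjoint $(-2)$-curves. Contracting them gives a cubic
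surface $S=S_\theta$ of Picard rank $1$, with three nodes. One recovers $\Sigma$ and the $\Gamma_i$ from
$\widetilde S$ by contracting the lines that join the nodes. So $S_\theta$ determines $\lambda$ up to
inversion, and hence determines $\theta$ up to finitely many choices.

For a divisorial valuation $v$ of $k(S)$, put $\delta(v)=1/2$ if $\alpha$ is ramified at $v$, and
$\delta(v)=0$ otherwise. The residue field of every point of the hexagon contains $L$, so
\begin{equation}\label{eq:delta}
\delta(v)=\tfrac12\iff v(\Gamma)\text{ is odd and }L\not\subset k(v).
\end{equation}
We write $a(v)$ for the discrepancy of $v$ over $S$, which is also its discrepancy over $\widetilde S$.

\subsection{Untwisting}

\begin{lemma}\label{lem:untwist}
Every mobile linear system on $S$ can be transformed, by an element of $\Bir(S)$ that preserves $\delta$, into
a system $\MM\equiv-nK_S$ such that
\begin{equation}\label{eq:NF}
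v(\MM)\le n\,(a(v)+\delta(v))\quad\text{for every divisorial valuation }v.
\end{equation}
\end{lemma}

\begin{proof}
Let $\MM\equiv-nK_S$ be mobile, and write its pull-back to $\widetilde S$ as $\widetilde\MM+m\Gamma$.
Intersecting $\widetilde\MM$ with a line through two nodes gives $2m\le n$. So \eqref{eq:NF} holds for the
valuation defined by $\Gamma$, and $\widetilde\MM\cdot\Gamma_i=2m\le n$.

Let $v$ be centred at a closed point of $\Gamma$, and put $e=v(\Gamma)$. By inversion of adjunction, the pair
$(\widetilde S,\Gamma+\frac1n\widetilde\MM)$ is log canonical near $\Gamma$. Hence
\[
v(\MM)=v(\widetilde\MM)+me\le n(a(v)+1-e)+ne/2 .
\]
This gives \eqref{eq:NF} if $e\ge2$, and also if $e=1$ and $L\not\subset k(v)$.

Suppose that $e=1$ and $L\subset k(v)$. The valuation $v$ is obtained by blowing up successive closed points
$P_1,\dots,P_N$. Since $e=1$, it takes the value $1$ on each of their maximal ideals. So $a(v)=N$ and
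$v(\widetilde\MM)=\sum\mu_j$, where $\mu_j$ is the multiplicity of the system at $P_j$. We have
$\mu_j[k(P_j):E]\le\widetilde\MM\cdot\Gamma_1\le n$, and $k(P_N)$ contains $LE$. Thus $\mu_j\le n$ for all $j$,
and $\mu_N\le n/2$. This gives $v(\MM)\le nN$, as required.

Consequently, if \eqref{eq:NF} fails, it fails over a smooth closed point $P$ of $S$. Then $\MM$ has
multiplicity $\mu>n$ at $P$, and $\deg P\le2$ because $\mu^2\deg P\le3n^2$. Let $\pi\colon Z\to S$ be the blow-up
of $P$, with exceptional divisor $R$. We have
\[
-K_Z\equiv\tfrac1\mu\MM_Z+\bigl(1-\tfrac n\mu\bigr)(-\pi^*K_S).
\]
This is a positive combination of two non-proportional nef classes, and $Z$ has Picard rank $2$. So $Z$ is a
nodal del Pezzo surface of degree $1$ or $2$. Its Bertini or Geiser involution $\iota$ is biregular and permutes
the three nodes. By \eqref{eq:delta}, it preserves $\delta$. Moreover $R+\iota^*R\equiv-cK_Z$ with $c>0$. Since
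$\MM_Z\equiv-nK_Z-(\mu-n)R$, applying $\iota$ replaces $n$ by $n-c(\mu-n)<n$. As $3n=-K_S\cdot\MM$ is a positive
integer, this process stops.
\end{proof}

\subsection{Proof of Theorem~\ref{thE}}\label{ss:proofE}
Let $\MM$ satisfy \eqref{eq:NF}, and let $W\to S$ be a resolution on which its strict transform $\MM_W$ is free.
Put $\Delta_W=\sum\delta(v)v$, where the sum runs over the prime divisors of $W$. Then \eqref{eq:NF} shows that
\begin{equation}\label{eq:eff}
K_W+\Delta_W+\tfrac1n\MM_W\ \text{ is numerically equivalent to an effective $\Q$-divisor.}
\end{equation}

Suppose that $T_\theta$ and $T_{\theta'}$ are conjugate. Then there is a birational map
$\varphi\colon S_\theta\dashrightarrow S_{\theta'}$ compatible with $\delta$. By Lemma~\ref{lem:untwist}, we may
assume that the transform $\MM$ of $|-K_{S_{\theta'}}|$ satisfies \eqref{eq:NF}. Pushing \eqref{eq:eff} forward to
$S_{\theta'}$ gives $n\le1$. On the other hand, $3=\MM_W^2\le\MM^2=3n^2$. So equality holds, $\MM$ is free, and
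$\varphi$ is an isomorphism. Hence each conjugacy class contains only finitely many of the $T_\theta$, and the
$T_\theta$ form uncountably many classes in $\Bir(\P^3_k)$.

It remains to show that only countably many of these classes are not maximal. By the proof of
Theorem~\ref{thB}(2), a non-maximal $T_\theta$ lies in a torus of dimension $2$ or $3$, or is conjugate into a group
$G_Y$ of rank $1$. In the last case $Y$ is in (e), (f) or (h).

Suppose that $T_\theta$ lies in a torus $T'$ of dimension $2$. The orbits of $T'/T_\theta$ form a pencil of curves
of genus $0$ on $S$, and $\alpha$ is ramified in at most two geometric points of the generic member. Apply
Lemma~\ref{lem:untwist} to this pencil. On a general fibre, the divisor in \eqref{eq:eff} has degree at most
$-2+1<0$, a contradiction.

For a torus in a group of Family (e), the quotient has coordinates $(z,t)$, and $\alpha=(L,\,c(g(t)-c'z^2))$ with
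$c,c'\in k^*$. This class is ramified along a geometrically integral curve of positive genus, which contradicts
\eqref{eq:delta}. For a torus in a group of rank $1$ of Family (h), the class $\alpha$ is trivial, which again
contradicts \eqref{eq:delta}.

Finally, $k$ has finitely many extensions of each degree, and the Galois cohomology sets $H^1$ of linear algebraic
groups over $k$ are finite \cite[III.4]{Ser}. So, up to isomorphism, there are only countably many
three-dimensional tori with a given subtorus. There are also only countably many groups $\SO(q)$ with a given
conjugacy class of finite subgroups and a given conjugacy class of maximal tori. The two remaining cases thus
account for countably many conjugacy classes. \qed

\end{document}
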